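\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tX}{\widetilde X}
\newcommand{\tB}{\widetilde B}

\begin{document}

\title[Type-III K\"ahler-Ricci flows and torus fibrations]{Type-III K\"ahler-Ricci flows and torus fibrations: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.S. Zhang proved that a projective manifold with semi-ample canonical bundle and intermediate Kodaira dimension carries a type-III K\"ahler-Ricci flow exactly when, after a finite \'etale cover, its semi-ample fibration is a smooth family of torus quotients. We give a short proof of both implications from classical tools. It needs no birational theory of torus fibrations and no collapsing estimates, and it applies unchanged to compact K\"ahler manifolds.
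\end{abstract}

\maketitle

\section{Introduction}
We study how the boundedness of curvature along a long-time K\"ahler-Ricci flow is reflected in the complex structure of the manifold.

Throughout, $X$ is a compact connected K\"ahler manifold of dimension $n$ with $K_X$ semi-ample and $1\le m:=kod(X)\le n-1$. We put $k=n-m$ and write
$$f:X\to X_{can}\subset\mathbb{CP}^N$$
for the semi-ample fibration. Thus $f$ has connected fibers, $X_{can}$ is normal of dimension $m$, and $K_X^{\otimes\ell}=f^*\cO(1)$ for some $\ell\ge1$. Fibers are always given their reduced structure. A solution $\omega(t)$, $t\in[0,\infty)$, of
\begin{equation}\label{eq-flow}
\partial_t\omega(t)=-Ric(\omega(t))-\omega(t)
\end{equation}
is of \emph{type III} if $|Rm(\omega(t))|_{\omega(t)}$ is bounded on $X\times[0,\infty)$. By a \emph{torus quotient} we mean a finite \'etale quotient of a complex torus.

Tosatti and Y.G. Zhang \cite{ToZ} determined the singularity type except when the general fiber is a torus quotient and $f$ is not a submersion onto a manifold. Y.S. Zhang showed that the type is independent of the initial metric \cite{Z20}, and he recently settled the remaining case for projective $X$ \cite[Theorem 1.1]{Z26}. Our aim is a simpler proof of this last result. Projectivity plays no role in it, so we state the theorem for K\"ahler manifolds.

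\begin{thm}\label{thm-main}
For $X$ as above, the following conditions are equivalent.
\begin{itemize}
\item[(1)] The flow \eqref{eq-flow} has a type-III solution on $X$.
\item[(2)] Some connected finite \'etale cover $Z$ of $X$ has semi-ample $K_Z$ and $kod(Z)=m$, and its semi-ample fibration is a holomorphic submersion onto a projective manifold, all of whose fibers are torus quotients.
\end{itemize}
If $X$ is projective, then so is $Z$.
\end{thm}

For non-projective $X$, the cases $m=1$ and $(n,m)=(3,2)$ were obtained by separate arguments in \cite[Theorems 1.2 and 1.3]{Z26}.

In \cite{Z26}, the implication (1)$\Rightarrow$(2) is reduced to a structure theorem of H\"oring \cite[Corollary 2.4]{Ho}. That theorem uses Kawamata's result on rational curves \cite{Ka} to exclude large fibers, the work of Demailly-Peternell-Schneider \cite{DPS} to treat fibers in codimension one, and theorems of Nakayama \cite{Na} and Koll\'ar \cite{Kol} on birational models of torus fibrations to construct the cover. The converse is quoted from \cite{ToZ} and depends on collapsing estimates for the flow. We use none of these results, nor any statement of \cite{Z26}. They are replaced by three steps.
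\begin{itemize}
\item[(a)] Bounded curvature forces the jets of $f$ at any two points of a fiber to agree up to a change of coordinates. Differentiating along the fiber gives vector fields that annihilate $f$. This shows in one step that all fibers are smooth, have dimension $k$, and form a regular foliation.
\item[(b)] The translations of the fibers act on the universal cover of $X$. Averaging a K\"ahler form over them gives an affine action of $\pi_1(X)$ on a real torus. The cover $Z$ is defined by a congruence condition on this action.
\item[(c)] The same construction gives an explicit solution $e^{-t}\eta+h^*\beta$ of \eqref{eq-flow}. Its time slices have isometric universal covers, so it is of type III.
\end{itemize}
Beyond basic complex geometry and algebraic groups, the tools are resolution of singularities, Krull's intersection theorem, local Reeb stability, Minkowski's lemma, and the theorems of Aubin and Yau.

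\begin{rem}
Several ideas come from earlier work. The observation that a type-III solution makes $T_X$ numerically flat along the fibers, and the estimate of Chern forms in Proposition \ref{prop-flat}, are taken from \cite[Section 2]{Z26}. Proposition \ref{prop-zero} is a form of the principle that nonzero sections of numerically flat bundles have no zeros \cite{DPS}. H\"oring \cite[Lemma 2.1]{Ho} also uses this principle to obtain a regular foliation, once equidimensionality and smoothness in codimension one are known. The use of orbits of jets in (a) is modelled on Dumitrescu's proof of local homogeneity of geometric structures \cite{Du}, and the passage from equivalent germs to a product structure is familiar in singularity theory \cite{HM}. For Riemannian products, the removal of torsion in (b) appears in \cite[Theorem E]{WZ} and \cite[Proposition 4.2]{QWWZ}. Step (c) combines semi-flat forms and their scaling \cite{GSVY,FZ,HeTo} with the twisted K\"ahler-Einstein metric of Song-Tian \cite{ST}; compare also Lott's expanding solitons \cite{Lo}.
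\end{rem}

\subsection*{Organization}
Section \ref{sect-fibers} carries out step (a). Section \ref{sect-cover} constructs the translations and the affine action. Section \ref{sect-proof} deduces Theorem \ref{thm-main}.

\section{Consequences of a type-III solution}\label{sect-fibers}
In this section $\omega(t)$ is a type-III solution and $\omega_0=\omega(0)$. Its class is $e^{-t}[\omega_0]+2\pi(1-e^{-t})c_1(K_X)$. Hence, for a holomorphic map $\mu$ from a complex manifold into a fiber of $f$,
\begin{equation}\label{eq-class}
\mu^*[\omega(t)]=e^{-t}\mu^*[\omega_0].
\end{equation}

\subsection{Zeros of sections along a fiber}
For $j\ge1$, let $G_j$ be the linear algebraic group of $j$-jets of biholomorphisms of $(\C^n,0)$. The $j$-jets of holomorphic charts $(\C^n,0)\to X$ form a holomorphic principal $G_j$-bundle $P_j\to X$. A finite-dimensional algebraic representation $W$ of $G_j$ gives a holomorphic vector bundle $E_W$ on $X$, whose sections are the equivariant maps $P_j\to W$.

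\begin{prop}\label{prop-zero}
Let $s$ be a holomorphic section of $E_W$ near a fiber $F$ of $f$. If $s$ vanishes at one point of $F$, then it vanishes on $F$.
\end{prop}

\begin{proof}
Suppose not. As $F$ is connected, it has an irreducible component $S$ on which $s$ has a zero but is not identically zero.

The kernel of $G_j\to GL_n(\C)$ is normal and unipotent. So $W$ has an invariant filtration $(W_i)$ whose successive quotients are representations of $GL_n(\C)$. Take the smallest $W_i$ such that $s|_S$ has values in $E_{W_i}$, and project to $E:=E_{W_i/W_{i-1}}$. We get a section $\sigma\not\equiv0$ of $E|_S$ which has a zero.

The bundle $E$ is associated with the frame bundle of $T_X$. After fixing a $U(n)$-invariant inner product on $W_i/W_{i-1}$, each $\omega(t)$ induces a Hermitian metric $|\cdot|_t$ on $E$. Its curvature is the image of $Rm(\omega(t))$ under the differential of the representation, so it is uniformly bounded with respect to $\omega(t)$ and $|\cdot|_t$.

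Resolve the singularities of $S$ and blow up a point over a zero of $\sigma$. This gives a compact connected K\"ahler manifold $(S',\alpha)$ of dimension $d\ge1$ and a surjection $\mu:S'\to S$ such that $\mu^*\sigma$ vanishes on a prime divisor $\Sigma$. The Poincar\'e-Lelong inequality gives
$$\dd\log|\mu^*\sigma|_t^2\ge2\pi[\Sigma]-C\mu^*\omega(t),$$
with $C$ independent of $t$. Integrating against $\alpha^{d-1}$ and using \eqref{eq-class}, we find
$$0<2\pi\int_\Sigma\alpha^{d-1}\le Ce^{-t}\int_{S'}\mu^*\omega_0\wedge\alpha^{d-1},$$
which fails for large $t$.
\end{proof}

\subsection{Regularity of the foliation by fibers}
The next statement is the main step of the proof.

\begin{prop}\label{prop-fol}
The fibers of $f$ are the leaves of a regular holomorphic foliation of rank $k$.
\end{prop}

\begin{proof}
Fix a fiber $F$, and regard $f$ near $F$ as a map to $\C^N$. Let $J_j$ be the vector space of $j$-jets at $0$ of maps $\C^n\to\C^N$, on which $G_j$ acts linearly. As $\varphi$ runs over the charts centered at $x\in F$, the $j$-jets of $f\circ\varphi$ fill out an orbit $O_x\subset J_j$. Recall that an orbit of an algebraic group is smooth and is open in its Zariski closure.

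\emph{Step 1: $O_x$ does not depend on $x\in F$.}
Fix $x\in F$. Let $I$ be the space of polynomials on $J_j$ of degree at most $e$ that vanish on $O_x$, with $e$ so large that $I$ cuts out the Zariski closure $\overline{O_x}$. Then $I$ is a representation of $G_j$. Evaluating its elements at the jet of $f\circ\varphi$ defines a holomorphic section of $E_{I^*}$ near $F$, which vanishes at $x'$ exactly when $O_{x'}\subset\overline{O_x}$. This section vanishes at $x$, hence on $F$ by Proposition \ref{prop-zero}. By symmetry, $\overline{O_{x'}}=\overline{O_x}$ for all $x'\in F$. Both orbits are open and dense in this closure, so they coincide.

\emph{Step 2: vector fields annihilating $f$.}
Let $\fm_x\subset\cO_x$ be the maximal ideal. With $\xi$ ranging over the germs of holomorphic vector fields at $x$, put
$$\cD_x=\{\xi(x):\xi f=0\},\qquad \cD^j_x=\{\xi(x):\xi f\in\fm_x^j\cO_x^N\}.$$
In local coordinates, $w\in\cD_x^j$ means that $\partial_wf\in M+\fm_x^j\cO_x^N$, where $M$ is the submodule $\{\xi f:\xi(x)=0\}$ of $\cO_x^N$. Krull's intersection theorem says that $\bigcap_j(M+\fm_x^j\cO_x^N)=M$. So the decreasing sequence of vector spaces $\cD_x^j$ stabilizes at $\cD_x$.

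Let $x$ be a smooth point of $F$ and $w\in T_xF$. Choose coordinates centered at $x$ and a holomorphic arc $c(s)$ in $F$ with $c(0)=0$ and $c'(0)=w$. By Step 1, the $j$-jet at $0$ of $z\mapsto f(c(s)+z)$ stays in $O_x$. Its derivative at $s=0$, which is the $j$-jet of $\partial_wf$, is therefore tangent to $O_x$. The tangent space of the orbit consists of the $j$-jets of $\xi f$ with $\xi(x)=0$. Thus $w\in\cD_x^j$, and we have shown that
\begin{equation}\label{eq-tangent}
T_xF\subset\cD_x^j\quad\text{for every $j$ and every smooth point $x$ of $F$.}
\end{equation}

Every component of $F$ has dimension at least $k$, so $\dim\cD_x^j\ge k$ at these points. But $\dim\cD_x^j$ depends only on the orbit $O_x\subset J_j$. By Step 1 the inequality holds on all of $F$. Hence $\dim\cD_x\ge k$ for every $x\in X$.

\emph{Step 3: the foliation.}
Vector fields that annihilate $f$ and are independent at $x$ remain independent at nearby points where $df$ has rank $m$. Therefore $\dim\cD_x=k$ everywhere, and $k$ such fields frame $\cD$ near $x$. So $\cD$ is a holomorphic subbundle of $T_X$. Its sections are the vector fields annihilating $f$, so it is integrable.

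By \eqref{eq-tangent}, $F$ has dimension $k$. In a foliation chart $\Delta^m\times\Delta^k$, the map $f$ depends only on the first factor, so $F$ is the product of a discrete set with $\Delta^k$. Being connected, $F$ is a single leaf.
\end{proof}

\subsection{Flatness of the fibers}
We use a standard consequence of Yau's theorem \cite{Yau}; see \cite[Chapter IV, Corollary 4.15]{Kob}. A compact K\"ahler manifold $(F,\alpha)$ of dimension $k$ is a torus quotient if $c_1(F)=0$ in real cohomology and, when $k\ge2$, $\int_Fc_2(F)\wedge\alpha^{k-2}=0$.

\begin{prop}\label{prop-flat}
Every fiber $F$ of $f$ is a torus quotient.
\end{prop}

\begin{proof}
The normal bundle of a leaf has locally constant transition matrices. Hence $c_i(F)=c_i(X)|_F$ in real cohomology, and in particular $c_1(F)=0$. Let $k\ge2$. The second Chern form of $\omega(t)$ is uniformly bounded with respect to $\omega(t)$. Diagonalizing $\omega(t)$ and $\omega_0$ simultaneously on each tangent space of $F$, and then using \eqref{eq-class}, we get
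$$\Big|\int_Fc_2(F)\wedge\omega_0^{k-2}\Big|\le C\int_F\omega(t)^2\wedge\omega_0^{k-2}=Ce^{-2t}\int_F\omega_0^k.$$
Letting $t\to\infty$ shows that the left side is zero.
\end{proof}

\section{Translations on the universal cover}\label{sect-cover}
In this section we forget the flow and assume only the following.
\begin{itemize}
\item[(F)] \emph{The fibers of $f$ are torus quotients, and they are the leaves of a regular holomorphic foliation $\cD$.}
\end{itemize}
Let $\pi:\tX\to X$ be the universal cover and $\Gamma$ its deck group. We identify holomorphic tangent spaces with real ones, and we keep the same notation for forms and foliations lifted to a cover.

\subsection{The action}
A torus quotient $F$ can be written as $\C^k/\Pi$, where $\Pi$ is a group of affine maps whose translations form a lattice $\Pi_0$ of finite index. An abelian subgroup of finite index commutes with a lattice of translations, so it lies in $\Pi_0$. Thus $\Pi_0$ is the largest abelian subgroup of finite index in $\pi_1(F)$, and the cover $\C^k/\Pi_0\to F$ is canonical. The linear parts of $\Pi$ preserve $\Pi_0$, so $\Pi_0$ defines a \emph{canonical lattice} in each tangent space of $F$.

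\begin{prop}\label{prop-action}
There are a real vector space $V$ of dimension $2k$, a lattice $\Lambda\subset V$, and a smooth locally free action $(x,v)\mapsto x+v$ of $V$ on $\tX$ by biholomorphisms, whose orbits are the leaves of $\cD$. The lattice $\Lambda$ acts by deck transformations, and there is a homomorphism $L:\Gamma\to GL(\Lambda)$ with $\gamma(x+v)=\gamma x+L_\gamma v$.
\end{prop}

\begin{proof}
Let $F$ be a fiber. The restriction of $f$ to a small transversal through a point of $F$ is a finite map, say with at most $d$ points in each fiber. The holonomy group $H$ of $F$ preserves this map. Finitely many distinct holomorphic germs take distinct values at a general point, so $|H|\le d$.

We may therefore apply local Reeb stability \cite[Section 2.3]{MM}, after linearizing the action of $H$ on a transversal ball $\Delta$. It gives a saturated neighborhood $U$ of $F$, an \'etale Galois cover $U'\to U$ with group $H$, and an $H$-equivariant proper holomorphic submersion $U'\to\Delta$ whose fibers are the leaves in $U'$. These fibers are torus quotients. Over the dense open subset of $\Delta$ where $H$ acts freely, they map isomorphically onto fibers of $f$.

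Each fiber of $U'\to\Delta$ has the same fundamental group as $U'$. Let $U''\to U'$ be the cover given by the largest abelian subgroup of finite index. Then $U''\to\Delta$ is a smooth family of complex tori. After shrinking $\Delta$, it has the usual form
\begin{equation}\label{eq-model}
U''=(\Delta\times\C^k)/(\Z\lambda_1+\dots+\Z\lambda_{2k}),
\end{equation}
with holomorphic periods $\lambda_i:\Delta\to\C^k$. View the $\lambda_i$ as vector fields along the fibers. Through a local inverse of $U''\to U$ they give a local real frame of $\cD$ on $X$. On a dense open set this frame is a basis of the canonical lattice. The transition matrix between two such frames is continuous and lies in $GL_{2k}(\Z)$ on a dense set, so it is locally constant and integral.

The integer spans of these frames thus form a local system on $X$. On $\tX$ it becomes a group $\Lambda\cong\Z^{2k}$ of global vector fields, on which $\Gamma$ acts by $L_\gamma=\gamma_*$. Put $V=\Lambda\otimes\R$. In \eqref{eq-model}, the flow of $v\in V$ is $(b,z)\mapsto(b,z+sv(b))$. Projecting its trajectories to $X$ and lifting them to $\tX$, we see that the fields in $V$ are complete. They commute, have holomorphic flows and frame $\cD$. For $v\in\Lambda$, the time-one map covers the identity of $X$.
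\end{proof}

\subsection{An equivariant map to $V$}

\begin{prop}\label{prop-Phi}
There are a K\"ahler form $\bar\omega$ on $\tX$, invariant under $V$ and $\Gamma$, and a smooth map $\Phi:\tX\to V$ such that
\begin{equation}\label{eq-Phi}
\Phi(x+v)=\Phi(x)+v,\qquad\Phi(\gamma x)=L_\gamma\Phi(x)+a_\gamma
\end{equation}
for constants $a_\gamma\in V$. The differential $d\Phi_x$ is the $\bar\omega$-orthogonal projection onto $\cD_x\cong V$. Moreover, $Q(v,w):=\bar\omega(v,w)$ is constant on $\tX$ for all $v,w\in V$.
\end{prop}

\begin{proof}
Lift any K\"ahler form from $X$. The lift is $\Lambda$-invariant, so we can average it over the compact group $V/\Lambda$. The average $\bar\omega$ is K\"ahler and $V$-invariant. It is $\Gamma$-invariant because each $L_\gamma$ preserves the Haar measure of $V/\Lambda$.

For $v,w\in V$, Cartan's formula gives $d(\iota_v\bar\omega)=0$, and then $d(\iota_w\iota_v\bar\omega)=0$ since $[v,w]=0$. So $Q$ is constant. It is nondegenerate because $\cD$ is a complex subbundle. The orthogonal projection onto $\cD$ is a $V$-valued one-form $\theta$, characterized by
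$$Q(v,\theta(\cdot))=\iota_v\bar\omega\qquad\text{for all }v\in V.$$
Hence $\theta$ is closed, and $\theta=d\Phi$ on the simply connected manifold $\tX$. Integrating the identities $\theta(v)=v$ and $\gamma^*\theta=L_\gamma\theta$ gives \eqref{eq-Phi}.
\end{proof}

The level set $\tB=\Phi^{-1}(0)$ has tangent spaces $\cD^\perp$, so it is a complex submanifold. Define $\tilde h:\tX\to\tB$ by $\tilde h(x)=x+(-\Phi(x))$. By \eqref{eq-Phi},
\begin{equation}\label{eq-product}
(\tilde h,\Phi):\tX\longrightarrow\tB\times V\quad\text{is a diffeomorphism.}
\end{equation}
The differential of $\tilde h$ at $x$ vanishes on $\cD_x$. On $\cD_x^\perp$ it agrees with the differential of the biholomorphic translation by the fixed vector $-\Phi(x)$. Hence $\tilde h$ is a holomorphic submersion. It identifies $\tB$ with $\tX/V$, so $\Gamma$ acts holomorphically on $\tB$. Note also that $V$ acts freely, so $\Lambda$ is a normal subgroup of $\Gamma$.

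\section{Proof of Theorem \ref{thm-main}}\label{sect-proof}
We prove a slightly sharper statement, which also contains \cite[Theorem 3.1]{Z26}.

\begin{thm}\label{thm-precise}
Each of the conditions \textup{(1)} and \textup{(2)} of Theorem \ref{thm-main} is equivalent to \textup{(F)}. When they hold, there is a commutative diagram
$$
\begin{tikzcd}
 Z \arrow[r,"p"] \arrow[d,"h"'] & X\arrow[d,"f"]\\
 B \arrow[r,"q"'] & X_{can}
\end{tikzcd}
$$
in which $p$ is a connected finite \'etale Galois cover, $B$ is a connected projective manifold, $q$ is finite and surjective, and $h$ is the semi-ample fibration of $Z$ and a holomorphic submersion whose fibers are complex tori.
\end{thm}

The implication (1)$\Rightarrow$(F) is given by Propositions \ref{prop-fol} and \ref{prop-flat}.

For the others we make a preliminary observation. Let $p:Z\to X$ be any connected finite \'etale cover, and let $f\circ p=q\circ h$ be the Stein factorization, with $h:Z\to B$. Then $q^*\cO(1)$ is ample, $K_Z^{\otimes\ell}=h^*q^*\cO(1)$, and $h_*\cO_Z=\cO_B$. By the projection formula, $K_Z$ is semi-ample, $h$ is its semi-ample fibration, and $kod(Z)=m$. Also $Z$ is projective if $X$ is, because $p$ is finite.

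\begin{proof}[Proof of \textup{(2)}$\Rightarrow$\textup{(F)}]
By the observation, the preimage in $Z$ of a fiber $F$ of $f$ is a finite union of fibers of the submersion $h$. So $F$ is smooth and is a torus quotient. The tangent spaces of the fibers of $f$ pull back to $\ker dh$, so they form a regular holomorphic foliation.
\end{proof}

\begin{proof}[Proof of \textup{(F)}$\Rightarrow$\textup{(2)}, and construction of the diagram]
By \eqref{eq-Phi}, $\Gamma$ acts on the real torus $T=V/\Lambda$ by affine maps. In a basis of $\Lambda$ this action is a homomorphism
$$\rho:\Gamma\to GL_{2k}(\Z)\ltimes(\R/\Z)^{2k},\qquad\gamma\mapsto(L_\gamma,a_\gamma),$$
which is trivial on $\Lambda$. As $\Gamma$ is finitely generated, the image lies in $GL_{2k}(\Z)\ltimes A^{2k}$ for some finitely generated subgroup $A\subset\R/\Z$. Choose an integer $r\ge3$ that annihilates the torsion of $A$, and set
$$\Gamma'=\ker\big(\Gamma\to GL_{2k}(\Z/r\Z)\ltimes(A/rA)^{2k}\big).$$
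This is a normal subgroup of finite index containing $\Lambda$. The group $rA$ is torsion-free. By Minkowski's lemma, so is the kernel of $GL_{2k}(\Z)\to GL_{2k}(\Z/r\Z)$. Hence $\rho(\Gamma')$ is torsion-free.

The group $\Gamma'/\Lambda$ acts freely and properly discontinuously on $\tX/\Lambda=\tB\times T$. The action is diagonal, and on $T$ it is given by $\rho$. Since $T$ is compact, the action on $\tB$ is also properly discontinuous. An element that fixes $b\in\tB$ therefore has finite order, so its image under $\rho$ is trivial. It then fixes $\{b\}\times T$ pointwise and must be the identity. Thus $\Gamma'/\Lambda$ acts freely on $\tB$.

It follows that $B=\tB/\Gamma'$ is a compact connected complex manifold, and that $\tilde h$ induces a holomorphic submersion
$$h:Z:=\tX/\Gamma'\longrightarrow B.$$
Each fiber is a copy of $T$ with a translation-invariant complex structure, hence a complex torus. Let $p:Z\to X$ be the covering map. Since $f\circ p$ is constant on the fibers of $h$, we have $f\circ p=q\circ h$ for a holomorphic surjection $q$. The fibers of $f\circ p$ and of $h$ all have dimension $k$, so $q$ is finite. This is therefore the Stein factorization, and the observation gives the remaining assertions.
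\end{proof}

\begin{proof}[Proof of \textup{(F)}$\Rightarrow$\textup{(1)}]
We use the diagram just constructed. The finite group $G=\Gamma/\Gamma'$ acts on $Z$ and $B$, the map $h$ is equivariant, and $q$ is invariant.

Regard $Q$ as a constant two-form on $V$, and let $\eta=\Phi^*Q$. This form is closed, agrees with $\bar\omega$ on $\cD$, and has kernel $\cD^\perp$. So it is a semipositive $(1,1)$-form invariant under $V$ and $\Gamma$, and it descends to $Z$. Since $q^*\cO(1)$ is ample, there is a $G$-invariant K\"ahler form $\chi$ on $B$ with $h^*\chi\in2\pi c_1(K_Z)$. Then $\eta+h^*\chi$ is K\"ahler, and the $\partial\bar\partial$-lemma gives a $G$-invariant real function $\psi$ on $Z$ with
$$Ric(\eta+h^*\chi)+h^*\chi=\dd\psi.$$
The left side lifts to a $V$-invariant form. Its restriction to a fiber of $h$ is thus a translation-invariant exact form on a torus, and so it is zero. Hence $\psi$ is constant on each fiber, and we regard it as a smooth function on $B$.

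By the theorem of Aubin and Yau \cite{Au,Yau}, there is a unique smooth function $u$ on $B$ with
$$\beta:=\chi+\dd u>0,\qquad\beta^m=e^{u+\psi}\chi^m.$$
By uniqueness $u$ is $G$-invariant. The K\"ahler forms
$$\omega(t)=e^{-t}\eta+h^*\beta$$
therefore descend to $X$. Since $\eta^{k+1}=0$ and $\dim B=m$, we have
$$\omega(t)^n=e^{-kt}e^{u+\psi}(\eta+h^*\chi)^n.$$
Consequently $Ric(\omega(t))=-h^*\beta$, and
$$\partial_t\omega(t)=-e^{-t}\eta=-Ric(\omega(t))-\omega(t).$$

Finally, in the coordinates $(b,v)$ of \eqref{eq-product}, the Riemannian metric of $\omega(t)$ on $\tX$ is
$$g(t)=g_\beta+e^{-t}g_b(dv,dv).$$
Here $g_\beta$ is the metric of $\beta$ lifted to $\tB$, and $g_b$ is the inner product on $V$ that $\bar\omega$ defines along the orbit over $b$. The map $(b,v)\mapsto(b,e^{-t/2}v)$ is an isometry from $g(t)$ to $g(0)$. So $\sup_X|Rm(\omega(t))|_{\omega(t)}$ is independent of $t$, and $\omega(t)$ is of type III.
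\end{proof}

This completes the proof of Theorem \ref{thm-precise}, and with it that of Theorem \ref{thm-main}.

\end{document}
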